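\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of Larotonda's Norm Inequalities in Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Larotonda proved two general norm inequalities for entire functions with purely imaginary roots, which contain the Corach--Porta--Recht inequality and many comparisons of operator means. We obtain both from a single self-contained argument, based on the convexity of the norm and Cauchy's estimates. It uses no factorization theorem, dissipative operators, spectral theory or Fourier transforms. The hypothesis of order at most one is relaxed to growth $e^{o(r^2)}$, which is sharp.
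\end{abstract}

\section{Introduction}

Let $E$ be a complex Banach space and let $\B(E)$ be its algebra of bounded operators. An operator $H\in\B(E)$ is \textit{Hermitian} if
$$
\|e^{itH}v\|=\|v\|\qquad (t\in\mathbb R,\ v\in E).
$$
The example to keep in mind is $T\mapsto XT+TY$, with $X,Y$ self-adjoint, on an operator ideal with a unitarily invariant norm. Larotonda \cite{lar} showed that
$$
\|G(H)v\|\ge\|v\|
$$
whenever $G$ is an entire function of order at most one such that $G(0)=1$ and both $G'(0)$ and the roots of $G$ are purely imaginary. For operator ideals he also compared two such functions, the one whose roots lie closer to the origin giving the larger norm.

\medskip

His proof develops an idea of Neeb \cite{neeb}. It quotes two substantial results: the Lumer--Phillips description of dissipative operators, and the Weierstrass--Hadamard factorization of functions of finite order. The comparison requires in addition two lemmas on resolvents, and invertibility requires a discussion of spectra relative to the ideal. For later uses of these tools see \cite{cl,lr}. The other approach that we know of goes through Fourier transforms \cite{hk,kosaki,an}. There one shows that the quotient of the two functions is positive definite, and for general functions this again rests on the factorization theorem, as in the work of Schoenberg \cite{sch} and Kosaki \cite{kosaki}.

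\medskip

The proof given here uses twice the fact that $1+itH$ is an isometry up to an error $O(t^2)$. Together with convexity, this fact settles the case of polynomials. Applied to a high root of a function without zeros, it reduces entire functions to polynomials. From complex analysis we need only the maximum principle, holomorphic roots on a disc, and Cauchy's estimates.

The whole argument is in Section \ref{secmain}. In Section \ref{secapp} we read off from it the three main results of \cite{lar}, namely Theorems 2.5, 2.9 and 4.1 of that paper. Section \ref{secfinal} has two comments on the hypotheses.

\medskip

Several ingredients are borrowed. Working with one linear factor at a time is the idea of \cite{neeb,lar}. The statement of Lemma \ref{convex} is implicit in \cite{lar}; its proof is a convexity argument familiar from the theory of accretive operators, and the first-order view of Hermitian operators goes back to Vidav \cite{vidav}. In Lemma \ref{trunc} we remove the roots in a disc and estimate on the circle of twice the radius. This device comes from Landau's proof of Hadamard's theorem \cite{landau}, \cite[\S 8.24]{tit}. Landau continues with a logarithm and the Borel--Carath\'eodory inequality. We take an $N$th root instead and estimate the operator directly, so we never have to count roots or prove that an infinite product converges.

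\section{Main inequality}\label{secmain}

Throughout this section $H\in\B(E)$ is Hermitian and $v\in E$. If $f$ is holomorphic in a disc $|z|<r$ with $r>\|H\|$, then $f(H)$ is defined by the Taylor series of $f$, and $(fg)(H)=f(H)g(H)$. Roots are always repeated according to multiplicity.

\begin{lem}\label{convex}
If $t\in\mathbb R$ and $s$ lies between $0$ and $t$ (endpoints included), then
$$
\|(1+isH)v\|\le\|(1+itH)v\|.
$$
\end{lem}
\begin{proof}
The function $\varphi(t)=\|v+itHv\|$ is convex on $\mathbb R$, and as $t\to0$,
$$
\varphi(t)=\|e^{itH}v\|+O(t^2)=\varphi(0)+O(t^2).
$$
Thus $\varphi'(0)=0$, so $\varphi$ is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$.
\end{proof}

For an entire function $F$ put $\mu_F(r)=\max_{|z|=r}|F(z)|$. Let $\F$ be the class of entire functions $F$ whose roots, if any, are purely imaginary, and which satisfy
$$
F(0)=1,\qquad \ln\mu_F(r)=o(r^2)\quad (r\to\infty).
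$$
The growth condition holds for every function of order less than two.

\begin{lem}\label{trunc}
Let $F\in\F$ and $b=\re F'(0)$. Let $P_r(z)=\prod_{|\zeta|\le r}(1-z/\zeta)$, the finite product over the roots $\zeta$ of $F$ of modulus at most $r$. Then
$$
\|F(H)v\|=\lim_{r\to\infty}\|P_r(H)e^{bH}v\|.
$$
\end{lem}
\begin{proof}
Replacing $F$ by $e^{-bz}F$ and $v$ by $e^{bH}v$, we may assume that $b=0$. Take $r>3\|H\|$, and let $N$ be the least positive integer with $\mu_F(2r)\le 2^N$. Then $N=o(r^2)$.

On the circle $|z|=2r$ every factor of $P_r$ has modulus at least $1$. By the maximum principle, the entire function $F/P_r$ is bounded by $2^N$ inside this circle. It does not vanish in the disc $|z|<r$, so in that disc
$$
F/P_r=h^N,\qquad h(z)=1+a_1z+a_2z^2+\cdots,\qquad |h|\le2 .
$$
The number $Na_1=F'(0)+\sum_{|\zeta|\le r}1/\zeta$ is purely imaginary, so $e^{a_1H}$ is an isometry. Cauchy's estimates give $|a_k|\le 2r^{-k}$, whence
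$$
\|h(H)-e^{a_1H}\|\le\sum_{k\ge2}\Big(2+\frac{2^k}{k!}\Big)\frac{\|H\|^k}{r^k}\le\frac{8\|H\|^2}{r^2}=:\varepsilon<1 .
$$
Therefore $h(H)$ multiplies the norm of any vector by a factor between $1-\varepsilon$ and $1+\varepsilon$. Since $F(H)=h(H)^NP_r(H)$,
$$
(1-\varepsilon)^N\|P_r(H)v\|\le\|F(H)v\|\le(1+\varepsilon)^N\|P_r(H)v\| .
$$
As $r\to\infty$ we have $N\varepsilon\to0$, and so $(1\pm\varepsilon)^N\to1$.
\end{proof}

\begin{thm}\label{main}
Let $G\in\F$ and $b=\re G'(0)$.
\begin{enumerate}
\item Let $F\in\F$ with $\re F'(0)=b$. Suppose that there is a one-to-one map $\zeta\mapsto\zeta'$ from the roots of $F$ into the roots of $G$ such that $\zeta/\zeta'\ge1$. Then
$$
\|F(H)v\|\le\|G(H)v\|.
$$
\item We have $\|e^{bH}v\|\le\|G(H)v\|$, and $G(H)$ is invertible.
\end{enumerate}
\end{thm}
\begin{proof}
Let $P_r$ and $Q_r$ be the polynomials of Lemma \ref{trunc} for $F$ and $G$. If $|\zeta|\le r$ then $|\zeta'|\le r$, so we can write
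$$
P_r(z)=\prod_{j=1}^m(1+is_jz),\qquad Q_r(z)=\prod_{j=1}^m(1+it_jz),
$$
with $t_j$ real and $s_j$ between $0$ and $t_j$. Here $s_j=0$ for the factors of $Q_r$ that have no partner in $P_r$. The factors commute, so Lemma \ref{convex} lets us change each $s_j$ to $t_j$ in turn. This gives $\|P_r(H)e^{bH}v\|\le\|Q_r(H)e^{bH}v\|$, and the first assertion follows on letting $r\to\infty$.

The inequality in the second assertion is the case $F(z)=e^{bz}$. Applied to the Hermitian operators $sH$, $0\le s\le1$, it shows that all the operators $G(sH)$ are bounded below by $c=e^{-|b|\|H\|}$. If one of them is invertible, its inverse has norm at most $1/c$, and by the Neumann series every operator at distance less than $c$ from it is invertible. The path $s\mapsto G(sH)$ is uniformly continuous and starts at the identity, so we reach $G(H)$ in finitely many such steps.
\end{proof}

\section{Applications}\label{secapp}

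We now specialize Theorem \ref{main} to the statements of \cite{lar}. Let $F\not\equiv0$ be an entire function of order at most one whose nonzero roots are purely imaginary. Write
\begin{equation}\label{norm}
F(z)=\lambda z^nF_0(z),\qquad F_0(0)=1,\qquad \alpha=F_0'(0),\qquad b=\re\alpha .
\end{equation}
Then $F_0\in\F$, and $\lambda,n,\alpha$ are the constants so denoted in \cite{lar}.

\subsection{Actions of involutive algebras}

\begin{cor}[{\cite[Theorem 2.5]{lar}}]\label{first}
Let $\pi$ be an action of a complex involutive algebra on $E$ by bounded operators, such that $e^{\pi(ix)}$ is an isometry for every self-adjoint $x$. Let $F$ be as in \eqref{norm}, let $x$ be self-adjoint and put $H=\pi(x)$. Then for all $v\in E$,
\begin{equation}\label{lower}
\|F(H)v\|\ge|\lambda|\,\|e^{bH}H^nv\|=|\lambda|\,\|e^{\alpha H}H^nv\|.
\end{equation}
In particular $\|F(H)v\|\ge\|v\|$ when $|F(0)|=1$ and $b=0$. If the spectrum of $H$ contains no root of $F$, then $F(H)$ is invertible.
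\end{cor}
\begin{proof}
Since $tx$ is self-adjoint for real $t$, the operator $H$ is Hermitian, and this is all we use. The inequality is Theorem \ref{main}(2) for the function $F_0$ and the vector $\lambda H^nv$. The equality holds because $e^{(\alpha-b)H}$ is an isometry. Finally $F_0(H)$ is always invertible, so $F(H)$ is invertible as soon as $n=0$ or $H$ is invertible.
\end{proof}

\subsection{Normed ideals}

Let $M$ be a unital $C^*$-algebra (a unit is adjoined if necessary). Consider an ideal of $M$ with a norm such that
\begin{equation}\label{ideal}
\|ATB\|_{\I}\le\|A\|\,\|T\|_{\I}\,\|B\|\qquad(A,B\in M),
\end{equation}
and let $\I$ be its completion. The multiplications $L_AT=AT$ and $R_BT=TB$ extend to commuting bounded operators on $\I$, and \eqref{ideal} persists. Fix self-adjoint $X,Y\in M$ and put $H=L_X+R_Y$. Then
\begin{equation}\label{exp}
e^{zH}T=e^{zX}Te^{zY}\qquad(z\in\mathbb C).
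\end{equation}
For real $t$, both $e^{itH}$ and its inverse are contractions by \eqref{ideal}. Hence $H$ is Hermitian.

\begin{cor}[{\cite[Theorem 2.9]{lar}}]\label{second}
Let $F$ be as in \eqref{norm}.
\begin{enumerate}
\item For every $T\in\I$,
$$
\|F(H)T\|_{\I}\ge|\lambda|\,\Big\|\sum_{k=0}^n\binom nk X^ke^{bX}Te^{bY}Y^{n-k}\Big\|_{\I}.
$$
\item If $F(0)\ne0$, then $F(H)$ has an inverse of norm at most $|\lambda|^{-1}\|e^{-bX}\|\,\|e^{-bY}\|$.
\item If $|F(0)|=1$ and $b=0$, then $\|F(H)T\|_{\I}\ge\|T\|_{\I}$ and $\|F(H)^{-1}\|\le1$.
\item If $F(\mathbb R)\subset\mathbb R$, these assertions hold in real ideals, and also in every closed real subspace $V\subset\I$ invariant under $H$.
\end{enumerate}
\end{cor}
\begin{proof}
The first assertion is \eqref{lower}, expanded by \eqref{exp} and the binomial theorem. If $n=0$, then $F(H)$ is invertible by Theorem \ref{main}(2). The bound follows from the first assertion and $\|T\|_{\I}\le\|e^{-bX}\|\,\|e^{bX}Te^{bY}\|_{\I}\,\|e^{-bY}\|$. The third assertion is a special case.

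A real-linear ideal satisfying \eqref{ideal} is already a complex normed ideal, as one sees by taking $A$ scalar and $B=1$. As for $V$, the Taylor coefficients of $F$ and $F_0$ are real, so $V$ is invariant under $F(H)$ and all $F_0(sH)$, $0\le s\le1$. The inequalities restrict to $V$, and the Neumann series argument of Theorem \ref{main} applies unchanged to operators on $V$.
\end{proof}

\begin{cor}[{\cite[Theorem 4.1]{lar}}]\label{third}
Let $F,G$ be entire functions of order at most one with purely imaginary roots, such that $F(0)=G(0)=1$ and $F'(0)-G'(0)\in i\mathbb R$. Suppose that each root $iz_k$ of $F$ is paired with its own root $iw_k$ of $G$, with $z_k/w_k>1$. Then $F(H)G(H)^{-1}$ is a contraction on $\I$.
\end{cor}
\begin{proof}
By Theorem \ref{main}(2), $G(H)$ is invertible. Apply Theorem \ref{main}(1) to $v=G(H)^{-1}T$.
\end{proof}

\begin{rem}
In three places we have read the statements of \cite{lar} as their proofs require. In the invertibility clause of Corollary \ref{first}, a root at the origin has to be counted (consider $F(z)=z$ and $x=0$). In Corollary \ref{second} the sum starts at $k=0$, and the lower limit $k=1$ in the arXiv version is a misprint (consider $F(z)=z$ and $X=-Y=1$). In Corollary \ref{third} the pairing has to be one-to-one, with multiplicities (consider $F(z)=(1+iz/2)^2$ and $G(z)=1+iz$, whose quotient is unbounded on $\mathbb R$).
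\end{rem}

\begin{exmp}
Let $0\le s\le\frac12$. The even functions
$$
1,\qquad \cosh(sz),\qquad \frac{\sinh z}{z},\qquad \cosh z
$$
belong to $\F$. For $s>0$, the roots of the last three are $\pm i\pi(k-\frac12)/s$, $\pm i\pi k$ and $\pm i\pi(k-\frac12)$, with $k\ge1$. So Theorem \ref{main}(1) applies to each consecutive pair. Let $A,B\in M$ be positive and invertible and let $t\in[\frac14,\frac34]$. Taking $H=\frac12(L_{\ln A}-R_{\ln B})$, $v=A^{1/2}TB^{1/2}$ and $s=|2t-1|$, we get
\begin{align*}
\|A^{1/2}TB^{1/2}\|_{\I}&\le\tfrac12\|A^tTB^{1-t}+A^{1-t}TB^t\|_{\I}\\
&\le\Big\|\int_0^1A^uTB^{1-u}\,du\Big\|_{\I}\le\tfrac12\|AT+TB\|_{\I}.
\end{align*}
These are the comparisons of means due to Bhatia, Davis, Hiai and Kosaki; see \cite[\S4.1]{lar} for references. With $A=B=S^2$, and $S^{-1}TS^{-1}$ in place of $T$, the outer terms give the Corach--Porta--Recht inequality $2\|T\|_{\I}\le\|STS^{-1}+S^{-1}TS\|_{\I}$ for positive invertible $S$.
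\end{exmp}

\section{Further generalizations}\label{secfinal}

We end with one hypothesis of Theorem \ref{main} that cannot be weakened, and one that can.

\begin{enumerate}
\item The growth condition cannot be replaced by $\ln\mu_G(r)\le\delta r^2$, however small $\delta>0$ is. Indeed, $G(z)=e^{-\delta z^2}$ has no roots and $G'(0)=0$, but for $H=1$ we have $\|G(H)v\|=e^{-\delta}\|v\|$.

\item In the two inequalities of Theorem \ref{main}, the norm may be replaced by any continuous convex function $\Phi:E\to\mathbb R$ that is invariant under the isometries $e^{itH}$. Such a function is locally Lipschitz, so the proof of Lemma \ref{convex} is unchanged. In the proof of Lemma \ref{trunc}, the operator $W=(e^{-a_1H}h(H))^N$ satisfies $\|W-1\|\le(1+\varepsilon)^N-1\to0$. Hence, for large $r$,
$$
\Phi(P_r(H)v)=\Phi(e^{Na_1H}P_r(H)v)=\Phi(W^{-1}F(H)v)\longrightarrow\Phi(F(H)v).
$$
Both lemmas therefore hold for $\Phi$, and the inequalities follow from them as before.
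\end{enumerate}

\end{document}
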